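# How many resonant states of an expanding map can be prescribed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider smooth expanding maps of degree $D$ on a closed $d$-manifold, and a family of resonant states with $n$ real components. Jézéquel proved that for a generic map these states have the properties of generic functions, provided $n\le D-d$. We prove this for $n\le dD-\max(1,d-D)$. We also prove that it fails for every larger $n$, except for the single value $n=dD$ when $2\le d\le D$, which we leave open. As a by-product, a generic expanding map has infinitely many real and infinitely many non-real resonances.

## 1. Results

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$. Let $\mathrm{Exp}_D(M)$ be the space of $C^\infty$ expanding maps of degree $D\ge2$, assumed non-empty. The *resonances* and *resonant states* of $T$ are the non-zero eigenvalues, and the corresponding smooth eigenfunctions, of
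$$\mathcal L_Tf(x)=\sum_{Ty=x}\frac{f(y)}{|\det \mathrm dT(y)|}.$$

Fix a *type* $\mathbf n=(n_0,n_1,n_2)$ with $n_0\in\{0,1\}$, and put $n=n_0+n_1+2n_2\ge1$. A *tuple* of type $\mathbf n$ consists of:

- the resonance $1$, if $n_0=1$;
- $n_1$ distinct real resonances different from $1$;
- $n_2$ non-real resonances, no two equal or conjugate.

If these resonances are simple, their eigenlines and values form the *datum* of the tuple. It is a point of
$$\mathcal Z=PC^\infty(M,\mathbb R)^{n_0}\times PC_0^\infty(M,\mathbb R)^{n_1}\times PC_0^\infty(M,\mathbb C)^{n_2}\times\mathbb R^{n_1}\times\mathbb C^{n_2},$$
where $C_0^\infty$ denotes functions of mean zero and $P$ denotes the space of lines. A simple tuple of a map continues to a neighbourhood $\mathcal O$ of that map, and its datum is a continuous map $\Phi:\mathcal O\to\mathcal Z$. We study the following property.

> **(G)** For every $\delta\in(0,1)$ and every open dense $U\subset\mathcal Z$, the following condition defines an open dense subset of $\mathrm{Exp}_D(M)$: all resonances of modulus $\ge\delta$ are simple, and every tuple of type $\mathbf n$ formed from them has its datum in $U$.

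**Previous results.** Jézéquel [J, Theorems 1 and 6] proved (G) when
$$n\le D-d.$$
This covers one real resonance if $D\ge d+1$ and one non-real resonance if $D\ge d+2$ [J, Theorems 4 and 5]. He also treated the invariant density alone in every degree [J, Theorem 3]. The linearised problem for the density had been solved in [GP, K]. To my knowledge these are the best results available, and no case of failure of (G) was known.

**New results.** Put
$$n_*=dD-\max(1,d-D).$$

**Theorem A.** *If $n\le n_*$, then (G) holds. More precisely, for every map $\Phi:\mathcal O\to\mathcal Z$ as above, there is an open dense set of $T\in\mathcal O$ such that $\Phi$ has a continuous local right inverse sending $\Phi(T)$ to $T$.*

**Theorem B.** *Suppose that one of the following holds:*

*(a) $n>dD$;  (b) $n>dD+D-d$;  (c) $d=1$ and $n=D$.*

*Then (G) fails. More precisely, every non-empty open subset of $\mathrm{Exp}_D(M)$ contains a non-empty open set $\mathcal O$, carrying a continuous simple tuple of type $\mathbf n$, such that $\Phi(\mathcal O)$ is nowhere dense.*

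Thus **if $d=1$ or $d>D$, then (G) holds if and only if $n\le n_*$.** If $2\le d\le D$, then (G) holds for $n<dD$ and fails for $n>dD$. I do not decide the value $n=dD$ in that range.

The case of a single resonance is settled completely. For one real resonance, (G) holds in every dimension and degree. For one non-real resonance, it fails for circle maps of degree two and holds in all other cases.

| Manifold and degree | (G) by [J] | (G) now holds | (G) fails |
|---|---|---|---|
| $\mathbb T^2$, $D=4$ | $n\le2$ | $n\le7$ | $n\ge9$ |
| $\mathbb T^3$, $D=8$ | $n\le5$ | $n\le23$ | $n\ge25$ |
| $\mathbb T^d$, $d\ge3$, $D=2$ | density only | $n\le d+2$ | $n\ge d+3$ |

The last row is realised by the companion matrix of $t^d-2$.

**Theorem C.** *A residual set of maps in $\mathrm{Exp}_D(M)$ have infinitely many real and infinitely many non-real resonances.*

So (G) is never vacuous. Previously, Bandtlow and Naud [BN] obtained infinitely many resonances, with quantitative bounds, for a dense set of analytic circle maps. Jézéquel [J, Appendix A] showed that some expanding map of $M$ has a simple real resonance different from $1$.

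**Method and credits.** The use of Nash–Moser theory, and of deformations supported along backward orbits, comes from [J]. There the linearised equation is solved by pointwise linear algebra, which requires $n\le D$. We solve it by differential operators of high order, following Gromov's idea of inverting the adjoint system algebraically [Gr, §2.3.8] (see also [DL]). Gromov's theorem on generic underdetermined operators does not apply here. Our operator has a special form and always has a cokernel, and its coefficients are constrained at the fixed points of $T$. Section 3 proves the statement we need.

## 2. Conventions and quoted results

Functions are treated as densities. For a local diffeomorphism $\eta$ we write $\eta^*f=|\det\mathrm d\eta|\,f\circ\eta$ and $\eta_*f=(\eta^{-1})^*f$. Then $\mathcal L_{T\circ\phi}=\mathcal L_T\phi_*$. With the usual push-forward of a vector field $Z$,
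$$\eta^*\operatorname{div}(f\,\eta_*Z)=\operatorname{div}((\eta^*f)Z).\tag{2.1}$$
All charts are chosen volume-preserving. Every $g\in C_0^\infty$ is the divergence of $\operatorname{grad}\Delta^{-1}g$. Operators act componentwise on vector-valued functions.

We use the following standard results.

1. An expanding map has a fixed point, and $T^NB=M$ for every non-empty open $B$ and all large $N$ [S]. Fixed points are non-degenerate, so their number is finite and locally constant in $T$.

2. Resonances have finite multiplicity and accumulate only at $0$. The resonance $1$ is simple, with a positive eigenfunction, and the other generalised eigenspaces consist of functions of mean zero. Resonances vary continuously with $T$, counted with multiplicity. The spectral projector $\Pi_T$ of an isolated finite group of resonances has locally constant rank. Moreover, $\Pi_Tf\in C^\infty$ is continuous in $T$ and smooth along smooth finite-dimensional families. See [R] and [B, Chapter 2, especially Theorems 2.35–2.36], or the summary in [J, §2].

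3. Let $P$ be a smooth tame map between open sets of tame Fréchet spaces, whose derivative has a smooth tame family of right inverses near $v$. Then $P$ has a smooth tame local right inverse sending $P(v)$ to $v$ [H, Theorem III.1.1.3]. Composition of smooth maps and nonlinear differential operators are smooth tame [H, §II.2].

Let $\sigma$ be a finite conjugation-invariant set of resonances. A *frame* for $\sigma$ is a vector $F=(f_1,\dots,f_n)$ of real functions forming a basis of the sum of the generalised eigenspaces. If $1\in\sigma$, we require that $f_1$ be a positive eigenfunction for $1$ and that the other components have mean zero. Then
$$\mathcal L_TF=\Lambda F$$
for an invertible real matrix $\Lambda$. If $1\in\sigma$, we call a matrix *allowed* if it has block form $1\oplus\Lambda'$. Otherwise all real matrices are allowed. For a simple tuple, the real states together with the real and imaginary parts of the non-real states form a frame.

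In a chart on which the inverse branches $y_1,\dots,y_D$ of $T$ are defined, the *branch matrix* $A$ is the $D\times n$ matrix function with rows $a_i=y_i^*F$. Thus $\sum_i a_i=\mathcal L_TF$.

## 3. The adjoint system

The operator we must invert is $X\mapsto\mathcal L_T\operatorname{div}(FX)$. Locally, its adjoint equation is
$$A\,\partial_ku=0\qquad(k=1,\dots,d),$$
where $u$ has $n$ components. We show that for most $A$ this system implies $\partial_ku=0$ by differentiation and linear algebra alone.

In this section $n\le n_*$. Equivalently,
$$\kappa:=(d+1)D-n\ge\max(D+1,d).$$

Let $R$ be the polynomial ring over $\mathbb C$ in variables $a_{ij,\alpha}$, which stand for the derivatives $\partial^\alpha a_{ij}$ of the entries of $A$. It has derivations $\partial_ka_{ij,\alpha}=a_{ij,\alpha+e_k}$. Write $A_k=\partial_kA$ and $\nabla\varphi=(\partial_1\varphi,\dots,\partial_d\varphi)$. Let $\varphi[A]$ be the function obtained by substituting an actual matrix function into $\varphi\in R$. The variables with $|\alpha|\le s$ generate the coordinate ring $R_s$ of the space $J^s$ of complex $s$-jets.

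Let $\mathcal F$ be the free $R$-module on symbols $\partial^\alpha u_j$. Let $\mathcal M$ be its quotient by the submodule generated by all $\partial^\alpha(a_i\cdot\partial_ku)$. The $\partial_k$ act on these modules and their localisations by the Leibniz rule. Define the ideal
$$\mathfrak b=\{\varphi\in R:\ \varphi\,\partial_ku_j=0\text{ in }\mathcal M\text{ for all }j,k\}.$$
Thus $\varphi\in\mathfrak b$ means that there are identities
$$\varphi\,\partial_ku_j=\sum_{i,l}Q^{il}_{jk}(a_i\cdot\partial_lu),\tag{3.1}$$
where the $Q^{il}_{jk}$ are differential operators with coefficients in $R$. Let $\Sigma_s\subset J^s$ be the zero set of $\mathfrak b\cap R_s$.

**Proposition 3.1.**

*(i) For some $s$, $\Sigma_s$ has codimension greater than $d$.*

*(ii) Let $\theta$ be a real-analytic germ of diffeomorphism fixing $0\in\mathbb R^d$, with $\mathrm d\theta(0)-I$ invertible. Let $\Lambda$ have $n$ distinct non-zero eigenvalues. Determine $a_D$ from $a_1,\dots,a_{D-1}$ by*
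$$a_1+\dots+a_D=\Lambda\,\theta^*a_1.\tag{3.2}$$
*Then for some $\varphi\in\mathfrak b$, the value $\varphi[A](0)$ is a non-zero polynomial in the jets of $a_1,\dots,a_{D-1}$ at $0$.*

### 3.1. The ideal is non-zero

The $1$-jet of $A$ is the same thing as the linear map
$$c=(c_{ik})_{1\le i\le D,\ 0\le k\le d}\ \longmapsto\ \sum_ic_{i0}a_i+\sum_{i,\,k\ge1}c_{ik}\,\partial_ka_i .\tag{3.3}$$

**Lemma 3.2.** $\mathfrak b\ne0$.

*Proof.* If $d=1$, then $n<D$ and every maximal minor of $A$ lies in $\mathfrak b$. Assume $d\ge2$. Let $K$ be the fraction field of $R$, and let $\mathcal K\subset K^{(d+1)D}$ be the kernel of (3.3).

Any $\kappa$ vectors of $\mathbb C^{(d+1)D}$ lie in the kernel of some surjective complex map (3.3). By Cramer's rule they are specialisations of vectors of $\mathcal K$. Hence a non-zero complex polynomial in $\kappa$ vectors does not vanish identically on $\mathcal K^\kappa$. This has two consequences.

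(α) Since $\kappa\ge d$, the map $\mathcal K\to K^d$, $c\mapsto(c_{11},\dots,c_{1d})$, is onto.

(β) Since $\kappa\ge D+1$, there are $c^0,\dots,c^D\in\mathcal K$ such that the $D+1$ maximal minors of the matrix
$$B(\xi)_{\nu i}=\sum_{k\ge1}c^\nu_{ik}\xi_k$$
are $K$-linearly independent polynomials in $\xi$. Indeed, the matrix $\xi_1\delta_{\nu,i-1}+\xi_2\delta_{\nu,i}$ has minors $\xi_1^\nu\xi_2^{D-\nu}$.

The tuples in (β) form a non-empty Zariski open subset of $\mathcal K^{D+1}$, so their members span $\mathcal K$. Fix one of them. For $v=(v_1,\dots,v_D)$ put
$$P_\nu v=\sum_ic^\nu_{i0}v_i+\sum_{i,\,k\ge1}c^\nu_{ik}\partial_kv_i .$$
Since $c^\nu\in\mathcal K$, we have $P_\nu(Au)=\sum_{i,k\ge1}c^\nu_{ik}\,a_i\cdot\partial_ku$.

There are scalar differential operators $L_0,\dots,L_D$ over $K$, not all zero, with $\sum_\nu L_\nu P_\nu=0$. Indeed, for operators of order $\le m$ this is a system of $D\binom{m+1+d}{d}$ homogeneous linear equations in $(D+1)\binom{m+d}{d}$ unknowns, and we may take $m$ large.

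Now let $m$ be the largest order of the $L_\nu$. Let $\ell_\nu(\xi)=\sum_{|\beta|=m}\ell_{\nu\beta}\xi^\beta$ be their symbols of order $m$. Then $\sum_\nu\ell_\nu(\xi)B(\xi)_{\nu i}=0$ for all $i$. So $(\ell_\nu)_\nu$ is a non-zero $K(\xi)$-multiple of the vector of signed maximal minors of $B$. By (β), the $\ell_\nu$ are $K$-linearly independent. Equivalently, the vectors $(\ell_{\nu\beta})_\nu$ with $|\beta|=m$ span $K^{D+1}$.

Expanding $\sum_\nu L_\nu P_\nu(Au)=0$ gives an identity in the free module $K\otimes\mathcal F$:
$$\sum_{|\alpha|\le m}\ \sum_{i,\,k\ge1}\gamma_{\alpha ik}\,\partial^\alpha(a_i\cdot\partial_ku)=0,\qquad \gamma_{\beta ik}=\sum_\nu\ell_{\nu\beta}c^\nu_{ik}\quad(|\beta|=m).$$
Differentiate its coefficients with respect to the variable $a_{ij,\beta}$, where $|\beta|=m$. The terms in which a $\gamma$ is differentiated vanish in $K\otimes\mathcal M$. By the Leibniz rule, the remaining terms give
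$$\sum_k\gamma_{\beta ik}\,\partial_ku_j=0\quad\text{in }K\otimes\mathcal M.$$
By the spanning property, $\sum_{k\ge1}c_{ik}\partial_ku_j=0$ holds for $c=c^0,\dots,c^D$. It therefore holds for all $c\in\mathcal K$. By (α), every $\partial_ku_j$ vanishes in $K\otimes\mathcal M$. Clearing denominators proves the lemma. ∎

### 3.2. Non-characteristic covectors

Given a $1$-jet over a field, call a covector $\xi\neq0$ *non-characteristic* if the system
$$Aw=0,\qquad(\xi_kA_l-\xi_lA_k)w=0\quad(1\le k,l\le d)\tag{3.4}$$
forces $w=0$. For $\xi=e_k$ this says that $A$ and the $A_l$ with $l\ne k$ have trivial common kernel. Let $\Omega\subset J^1$ be the Zariski open set where at least one of $e_1,\dots,e_d$ is non-characteristic.

**Lemma 3.3.** *The complement of $\Omega$ has codimension greater than $d$.*

*Proof.* The non-surjective maps (3.3) have codimension $\kappa+1>d$. The surjective ones fibre over the Grassmannian of their $\kappa$-dimensional kernels.

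For a surjective map, $e_k$ is non-characteristic exactly when the map is still onto on the subspace $\{c_{1k}=\dots=c_{Dk}=0\}$. This holds exactly when $c\mapsto(c_{ik})_i$ maps the kernel onto $\mathbb C^D$. In terms of a basis of the kernel, these are full-rank conditions on $d$ disjoint blocks of size $D\times\kappa$. They all fail in codimension $d(\kappa-D+1)\ge2d$. ∎

The next lemma is an algebraic form of Holmgren's uniqueness principle.

**Lemma 3.4.** *Let $\mathfrak p$ be a prime ideal minimal over $\mathfrak b$, and let $\varphi\in\mathfrak pR_{\mathfrak p}$. Then $\nabla\varphi$ is not a non-characteristic covector over the residue field of $\mathfrak p$.*

*Proof.* Suppose that $\xi=\nabla\varphi$ is non-characteristic. Work in $\mathcal M_{\mathfrak p}$ and put $\omega_k=\partial_ku$. The family $\omega=(\omega_k)$ has annihilator $\mathfrak bR_{\mathfrak p}$, whose radical is $\mathfrak pR_{\mathfrak p}$. So there is $N\ge0$ with $\vartheta:=\varphi^N\omega\neq0$ and $\varphi^{N+1}\omega=0$. Since $\partial_k\omega_l=\partial_l\omega_k$,
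$$0=\partial_k(\varphi^{N+1}\omega_l)-\partial_l(\varphi^{N+1}\omega_k)=(N+1)(\xi_k\vartheta_l-\xi_l\vartheta_k).$$
Some $\xi_k$ is a unit, so $\vartheta_l=\xi_lw$ for all $l$, with $w\in\mathcal M_{\mathfrak p}^n$.

We have $A\omega_l=0$, and differentiating gives $A_k\omega_l-A_l\omega_k=0$. Multiplying by $\varphi^N$ shows that $w$ satisfies (3.4). That system has an $n\times n$ minor which is a unit of $R_{\mathfrak p}$. Hence $w=0$, contradicting $\vartheta\ne0$. ∎

**Proof of Proposition 3.1(i).** The set $\Sigma_{s+1}$ lies in the preimage of $\Sigma_s$, so the codimension is non-decreasing in $s$. Suppose it stabilises at $c\le d$. By Lemma 3.2, $c\ge1$.

For large $s$, each component of codimension $c$ of $\Sigma_{s+1}$ is the preimage of one of $\Sigma_s$. These components are finite in number. Hence there is an irreducible variety $V$ of codimension $c$ whose preimages are components of $\Sigma_s$ for all large $s$. Its ideal $\mathfrak p\subset R$ is minimal over $\mathfrak b$, because $\mathfrak p\cap R_s$ is minimal over $\mathfrak b\cap R_s$ for all large $s$.

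Let $r\ge0$ be least such that $V$ is defined by equations in $R_r$. There is $\varphi\in\mathfrak p\cap R_r$ with $\partial\varphi/\partial a_{ij,\beta}\notin\mathfrak p$ for some $i,j$ and some $|\beta|=r$. Otherwise Taylor's formula would make $V$ invariant under all translations in the variables of order $r$, contradicting the minimality of $r$, or $c\ge1$ if $r=0$.

By Lemma 3.3, there is a point of $V$ whose $1$-jet lies in $\Omega$ and at which this derivative is non-zero. We change its coordinates of order $r+1$, which keeps it in $V$, so as to make $\nabla\varphi$ non-characteristic. Then $\nabla\varphi$ is non-characteristic modulo $\mathfrak p$, contradicting Lemma 3.4.

*Case $r\ge1$.* Add $t\zeta^\alpha$ to $a_{ij,\alpha}$ for all $|\alpha|=r+1$, where $t\in\mathbb C$ and $\zeta\in\mathbb C^d$. This preserves the $1$-jet and adds $t\,p(\zeta)\zeta$ to $\nabla\varphi$, where
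$$p(\zeta)=\sum_{|\beta|=r}\zeta^\beta\,\frac{\partial\varphi}{\partial a_{ij,\beta}}\not\equiv0 .$$
The vectors $p(\zeta)\zeta$ span $\mathbb C^d$, so $\nabla\varphi$ can be given any value.

*Case $r=0$.* Here $\partial_k\varphi=\ell(A_k)$ for a non-zero linear form $\ell$ on $D\times n$ matrices. Also $\dim\ker A\le(d-1)D$, since the original $1$-jet lies in $\Omega$.

For every subspace $W\subset\mathbb C^n$, some matrix in $\ker\ell$ has maximal rank on $W$. Indeed, the maps $W\to\mathbb C^D$ of non-maximal rank contain no hyperplane: they have codimension at least two, or they form an irreducible hypersurface of degree $D\ge2$.

Choose $A_2,\dots,A_d\in\ker\ell$ successively, each of maximal rank on the common kernel of $A$ and the preceding ones. The final common kernel is zero. Choose $A_1$ with $\ell(A_1)=1$. Then $\nabla\varphi=e_1$ is non-characteristic. ∎

### 3.3. The constraint at a fixed point

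**Lemma 3.5.** *Let $A$ be a holomorphic germ at $0\in\mathbb C^d$ with $j^1A(0)\in\Omega$. Suppose that $j^sA(z)\notin\Sigma_s$ for all small $z\ne0$. Then $\varphi[A](0)\ne0$ for some $\varphi\in\mathfrak b$.*

*Proof.* Otherwise $\mathfrak b$ lies in the maximal ideal $\mathfrak m=\{\varphi:\varphi[A](0)=0\}$. Choose a prime $\mathfrak p\subset\mathfrak m$ minimal over $\mathfrak b$, with residue field $\Bbbk$. Say $e_1$ is non-characteristic modulo $\mathfrak m$. It is then non-characteristic over $\Bbbk$.

The classes of $\nabla\varphi$, for $\varphi\in\mathfrak pR_{\mathfrak p}$, form a subspace of $\Bbbk^d$. By Lemma 3.4 it does not contain $e_1$. So some derivation $Y=\partial_1+\sum_{k\ge2}c_k\partial_k$, with $c_k\in R_{\mathfrak p}$, preserves $\mathfrak pR_{\mathfrak p}$.

Consider the Taylor homomorphism
$$\tau:R_{\mathfrak p}\to\Bbbk[[z]],\qquad\tau\varphi=\sum_\alpha\overline{\partial^\alpha\varphi}\ \frac{z^\alpha}{\alpha!},$$
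where the bar denotes the residue class. The ideal $I$ generated by $\tau(\mathfrak pR_{\mathfrak p})$ is proper. It is stable under $\partial_{z_1}+\sum_{k\ge2}(\tau c_k)\partial_{z_k}$, so it contains no power of $z_1$. With $\mathfrak n=(z_1,\dots,z_d)$, Nakayama's lemma shows that the ideals $I+\mathfrak n^N$ decrease strictly. Therefore
$$\dim_\Bbbk\Bbbk[[z]]/(I+\mathfrak n^N)\ge N\quad\text{for all }N.\tag{3.5}$$

Let $\varphi_1,\dots,\varphi_t$ generate $\mathfrak b\cap R_s$. The germs $\varphi_l[A]$ have an isolated common zero, so they generate an ideal of finite codimension $\mu$. Consider the linear map
$$(g_l)\mapsto\sum_l g_l\sum_\alpha(\partial^\alpha\varphi_l)\,z^\alpha/\alpha!$$
on polynomials modulo $\mathfrak n^N$. Its matrix has entries in $R$, and its rank modulo $\mathfrak p$ is at least its rank modulo $\mathfrak m$. So the left side of (3.5) is at most $\mu$ for every $N$, a contradiction. ∎

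**Proof of Proposition 3.1(ii).** Fix $s\ge1$ as in (i). Let $a_1,\dots,a_{D-1}$ range over complex polynomials of degree at most $2s+1$. Then (3.2) defines a holomorphic $A$ on a fixed neighbourhood of $0\in\mathbb C^d$.

For small $z\ne0$ we have $\theta(z)\ne z$, so the $s$-jets of $a_1$ at $z$ and at $\theta(z)$ can be chosen independently. Hence the linear map from parameters to $j^sA(z)$ is onto. The pairs consisting of such a $z$ and a parameter with $j^sA(z)\in\Sigma_s$ thus form an analytic set of codimension greater than $d$. So for almost every parameter, $j^sA(z)\notin\Sigma_s$ for all small $z\ne0$.

By Lemma 3.5, it remains to show that the Zariski open condition $j^1A(0)\in\Omega$ holds for some parameter. A constant change of basis in $\mathbb C^n$ preserves $\Omega$, so assume $\Lambda=\operatorname{diag}(\lambda_j)$. The $1$-jets of the columns of $A$ can be chosen independently, the $j$-th one in
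$$V_j=\Big\{(b_1,\dots,b_D)\text{ scalar $1$-jets}:\ \sum_ib_i=\lambda_j\theta^*b_1\Big\}.$$
If $j\ne l$, then $V_j+V_l$ is the whole space, because $(\lambda_j-\lambda_l)\theta^*$ is invertible on $1$-jets. Forgetting the $\partial_1$-derivatives gives non-zero subspaces $\bar V_j\subset\mathbb C^{dD}$, any two of which span $\mathbb C^{dD}$. To make $e_1$ non-characteristic, we need independent vectors $v_j\in\bar V_j$ for $j=1,\dots,n$.

Suppose $v_1,\dots,v_m$ have been found, with span $W$ and $m<n\le dD$. If $\bar V_{m+1}\not\subset W$, choose $v_{m+1}\in\bar V_{m+1}\setminus W$. Otherwise take any non-zero $v_{m+1}\in\bar V_{m+1}$. Its expansion in $v_1,\dots,v_m$ involves some $v_l$. Since $\bar V_l+\bar V_{m+1}\not\subset W$, we can replace $v_l$ by a vector of $\bar V_l\setminus W$. In both cases we obtain $m+1$ independent vectors. ∎

## 4. Deforming frames

In this section $F$ is any frame of $T$, with no restriction on its size or on multiplicities. Write $\mathcal L=\mathcal L_T$.

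A *variation* is a triple $(X,\dot F,\dot\Lambda)$ in which $X$ is a real vector field, $\dot F\in C_0^\infty(M,\mathbb R^n)$, the matrix $\Lambda+\dot\Lambda$ is allowed, and
$$(\Lambda-\mathcal L)\dot F+\dot\Lambda F+\mathcal L\operatorname{div}(FX)=0.\tag{4.1}$$
This is the derivative of $\mathcal L_{T_t}F_t=\Lambda_tF_t$ along $T_t=T\circ\phi^X_t$, where $\phi^X$ is the flow of $X$.

**Lemma 4.1.** *Given variations $(X_l,\dot F_l,\dot\Lambda_l)$, $1\le l\le r$, put $T_p=T\circ\phi^{X_1}_{p_1}\circ\dots\circ\phi^{X_r}_{p_r}$. For small $p$ there is a smooth family of frames $F_p$ of $T_p$, with matrices $\Lambda_p$, such that $F_0=F$ and $\partial_{p_l}(F_p,\Lambda_p)|_{p=0}=(\dot F_l,\dot\Lambda_l)$.*

*Proof.* If $1\in\sigma$, treat the two blocks separately. Start with $F_p=\Pi_{T_p}F$. Its partial derivatives are variations with the fields $X_l$.

The difference $(H,\Gamma)$ of two variations with the same field satisfies $(\Lambda-\mathcal L)H+\Gamma F=0$. Applying $1-\Pi_T$ shows that the components of $(1-\Pi_T)H$ span an $\mathcal L$-invariant space with spectrum in $\sigma$. They therefore vanish. So $H=CF$ and $\Gamma=C\Lambda-\Lambda C$ for a constant matrix $C$. Replacing $F_p$ by $\exp(\sum p_lC_l)F_p$ corrects all the derivatives. ∎

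For a finite set $E$, let $O(E)=\bigcup_{k\ge0}T^kE$. Call $E$ *free* if every $z\in M$ has a backward path $z=z_0,z_1,\dots,z_m$, with $m\ge1$ and $Tz_k=z_{k-1}$, such that $z_1,\dots,z_m\notin E$ and $z_m\notin O(E)$.

**Lemma 4.2.** *Let $E$ be free and let $S$ be finite. Among variations with $X=0$ near $S$, the matrix $\dot\Lambda$ (subject to $\Lambda+\dot\Lambda$ being allowed) and the germ of $\dot F$ at $E$ can be prescribed arbitrarily.*

*Proof.* Choose $\dot F_0\in C_0^\infty$ with the required germ, and put $g=-(\Lambda-\mathcal L)\dot F_0-\dot\Lambda F$. This has mean zero, so $g=\operatorname{div}W$ for an $n$-tuple $W$ of vector fields. It suffices to solve
$$(\Lambda-\mathcal L)H+\mathcal L\operatorname{div}(FX)=\operatorname{div}W\tag{4.2}$$
with $H\in C_0^\infty$ vanishing near $E$ and $X$ vanishing near $S$. Then $\dot F=\dot F_0+H$ works. By a partition of unity, we may assume that $W$ is supported in a small neighbourhood of a given point $z$.

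The components of $F$ are linearly independent. So there are disjoint non-empty open sets $B_1,\dots,B_n$ avoiding $S$ such that $F(w_1),\dots,F(w_n)$ is a basis of $\mathbb R^n$ whenever $w_l\in B_l$.

Take a path from $z$ to $z_m$ as in the definition of freeness. Choose $N>m$ and $w_l\in B_l$ with $T^{N-m}w_l=z_m$. Since $z_m\notin O(E)$, none of the points $T^kw_l$ with $0\le k<N$ lies in $E$.

Let $\eta_l$ be the inverse branch of $T^N$ sending $z$ to $w_l$. Near $z$ the vectors $\eta_l^*F$ form a basis. So there are vector fields $Z_l$, supported in $\operatorname{supp}W$, with $\Lambda^{N-1}W=\sum_l(\eta_l^*F)Z_l$. Put
$$X=\sum_l\eta_{l*}Z_l,\qquad h=\operatorname{div}(FX),\qquad H=-\sum_{k=1}^{N-1}\Lambda^{-k}\mathcal L^kh .$$
By (2.1), $\mathcal L^Nh=\Lambda^{N-1}\operatorname{div}W$. Telescoping gives $(\Lambda-\mathcal L)H+\mathcal Lh=\Lambda^{1-N}\mathcal L^Nh$, which is (4.2). The support conditions hold if the neighbourhood of $z$ is small. ∎

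Call $x$ *exceptional* if $Tx\ne x$ and $T^{-1}(Tx)=\{x,Tx\}$. In that case $D=2$ and $Tx$ is fixed. For a fixed point $q$, let $\eta_q$ be the inverse branch fixing $q$. For a given $s$, we will use the condition:

$(\ast)$ For every fixed point $q$, no eigenvalue of $\Lambda$ is an eigenvalue of $\eta_q^*$ acting on $s$-jets at $q$.

**Lemma 4.3.** *Write $T^{-1}x=\{x_1,\dots,x_D\}$ with $x_D$ not periodic.*

*(i) If $x$ is not exceptional, then $\{x,x_1,\dots,x_{D-1}\}$ is free. If $x$ is exceptional, then $\{Tx,x_1\}$ is free.*

*(ii) Let $Tx\ne x$, and assume $(\ast)$ if $x$ is exceptional. For any finite $S$, among variations with $X=0$ near $S$, the matrix $\dot\Lambda$ (as in Lemma 4.2) and the $s$-jet of $\dot F$ on all of $T^{-1}x$ can be prescribed arbitrarily.*

Such a numbering exists because a point has at most one periodic preimage.

*Proof.* (i) Suppose that $x$ is not exceptional, and let $E$ be the stated set. Then $O(E)=E\cup O(x)$. For $z=x$, take $z_1=x_D$, which lies outside $O(E)$ because it is not periodic.

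For $z\ne x$, a preimage of $z$ lies in $O(E)$ only if it lies in $O(x)$. At most one point of $M$ has two preimages in the forward orbit $O(x)$, so one step suffices for every other $z$. For that one point $z$, choose a preimage $z_1\notin\{z,x\}$, which exists because $x$ is not exceptional. Then $z_1\notin E$, and one further step suffices.

If $x$ is exceptional, then $O(E)=\{x_1,x,Tx\}$. Use the path $Tx,x,x_2$ for $z=Tx$, the path $x,x_2$ for $z=x$, and any preimage for other points.

(ii) Enlarge $S$ to contain $T^{-1}x$ and $T^{-1}(Tx)$. Near $x$, equation (4.1) reads
$$\sum_iy_i^*\dot F=\Lambda\dot F+\dot\Lambda F.$$
So prescribing jets at $x_1,\dots,x_D$ is equivalent to prescribing them at $x,x_1,\dots,x_{D-1}$. If $x$ is not exceptional, apply Lemma 4.2.

If $x$ is exceptional, put $q=Tx$ and let $\eta$ be the branch sending $q$ to $x$. Near $q$, equation (4.1) reads $\eta^*\dot F=(\Lambda-\eta_q^*)\dot F+\dot\Lambda F$. By $(\ast)$, every $s$-jet at $x$ is produced by a suitable $s$-jet at $q$. Apply Lemma 4.2 to $\{q,x_1\}$. ∎

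Lemma 4.1 and the finite-dimensional inverse function theorem now give an exact statement.

**Corollary 4.4.** *Let $E$ be a free set, or a fibre as in Lemma 4.3(ii). Fix $s$ and a finite set $S$. Every allowed matrix near $\Lambda$ and every $s$-jet on $E$ near that of $F$ are the matrix and the jet of a frame of a map equal to $T$ near $S$. This map and frame depend smoothly on the prescribed data, and reduce to $(T,F)$ for the original data.*

Taking $E=\emptyset$ and a nearby matrix with distinct eigenvalues recovers [J, Theorem 1]: the maps whose resonances of modulus $\ge\delta$ are all simple form an open dense set.

## 5. Proof of Theorem A

Assume $n\le n_*$. Consider a simple tuple continued over $\mathcal O$, and let $F$ be a frame for it. Call $T\in\mathcal O$ *regular at $x$* if, in some chart at $x$, the branch matrix satisfies $\varphi[A](x)\neq0$ for some $\varphi\in\mathfrak b$. This is an open condition on $(T,x)$. It does not depend on the frame, since $\mathfrak b$ is invariant under constant changes of basis in $\mathbb C^n$.

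**Proposition 5.1.** *The maps that are regular at every point form an open dense subset of $\mathcal O$.*

*Proof.* Openness follows from the compactness of $M$. For density, fix $s$ as in Proposition 3.1(i). We make three successive arbitrarily small perturbations.

*Step 1.* In a chart at each fixed point, replace $T$ near that point by a Taylor polynomial of high order, using a cut-off on a small ball. This makes $T$ analytic in these charts near its fixed points, and the change is small in any prescribed $C^r$ norm.

Next apply Corollary 4.4 with $E=\emptyset$ and $S=\operatorname{Fix}T$ to arrange $(\ast)$. The eigenvalue $1$ causes no difficulty, because all eigenvalues of $\eta_q^*$ have modulus less than $1$. Condition $(\ast)$ is open.

*Step 2.* Let $q$ be a fixed point, and number the branches so that $y_1(q)=q$. Near $q$ we have $F=T^*a_1$, so the branch matrix satisfies (3.2) with $\theta=T$.

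By Lemma 4.3(i), the set $\{y_1(q),\dots,y_{D-1}(q)\}$ is free. By Corollary 4.4, we can make any small change to finite jets of $a_1,\dots,a_{D-1}$ at $q$, keeping $\Lambda$ fixed and keeping $T$ fixed near $T^{-1}(\operatorname{Fix}T)$. The non-zero polynomial of Proposition 3.1(ii) is non-zero on a dense set of real jets. So we can make $T$ regular at $q$. After treating the fixed points in turn, all maps near $T$ are regular on a fixed open neighbourhood $B$ of $\operatorname{Fix}T$.

*Step 3.* For $x\notin B$, Lemma 4.3(ii) gives finitely many variations, with fields vanishing near $T^{-1}x$, whose effects on $j^sA(x)$ span the space of real $s$-jets. They still span at points near $x$.

Cover $M\setminus B$ by finitely many such compact chart neighbourhoods, and apply Lemma 4.1 to all the variations together. On each neighbourhood, $(x,p)\mapsto j^sA_p(x)$ is a submersion for small $p$. The real points of $\Sigma_s$ form a finite union of submanifolds of codimension greater than $d$. By Sard's theorem, for almost every small $p$ these jets avoid $\Sigma_s$. Such a $T_p$ is regular everywhere. ∎

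**Proposition 5.2.** *If $T_0$ is regular everywhere, then $\Phi$ has a continuous local right inverse sending $\Phi(T_0)$ to $T_0$.*

*Proof.* Let $F_0$ be the frame formed from the resonant states. For any $F\in C^\infty(M,\mathbb R^n)$ near $F_0$, form the branch matrix $A$ using the branches of $T_0$. There are finitely many charts covering $M$, each with an element $\varphi\in\mathfrak b$, such that $\varphi[A]$ vanishes nowhere on the chart for all such $F$.

Let $W=(W_{jk})$ be an $n$-tuple of real vector fields supported in one of these charts. With the operators of (3.1), define vector fields $Z_1,\dots,Z_D$ by
$$Z_{il}=\operatorname{Re}\sum_{j,k}(Q^{il}_{jk})^{\mathsf t}\big(W_{jk}/\varphi[A]\big),$$
where $\mathsf t$ denotes the formal transpose. By (3.1), for every real $u$,
$$\int\sum_{j,k}W_{jk}\,\partial_ku_j=\int\sum_{i,l}Z_{il}\;a_i\cdot\partial_lu.$$
Hence $\operatorname{div}W=\sum_i\operatorname{div}(a_iZ_i)$. By (2.1), the field $X=\sum_iy_{i*}Z_i$ satisfies $\mathcal L_{T_0}\operatorname{div}(FX)=\operatorname{div}W$.

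Apply this to the pieces of $W=\operatorname{grad}\Delta^{-1}g$ given by a fixed partition of unity. We obtain an operator $Q(F)$, linear in $g$, with
$$\mathcal L_{T_0}\operatorname{div}\big(F\,Q(F)g\big)=g\qquad\text{for all }g\in C_0^\infty(M,\mathbb R^n).$$
The map $(F,g)\mapsto Q(F)g$ is smooth tame. It is built from $\operatorname{grad}\Delta^{-1}$, composition with fixed maps, and nonlinear differential operators.

Now define, near $(\mathrm{id},F_0)$ in $\operatorname{Diff}(M)\times C^\infty(M,\mathbb R^n)$, the smooth tame map
$$P(\psi,F)=(\mathcal L_{T_0}\psi^*F-F,\ F)\in C_0^\infty(M,\mathbb R^n)\times C^\infty(M,\mathbb R^n).$$
Its derivative in the direction $(\mathrm d\psi\cdot X,\dot F)$ is
$$\Big(\mathcal L_{T_0}\operatorname{div}\big((\psi^*F)X\big)+\mathcal L_{T_0}\psi^*\dot F-\dot F,\ \ \dot F\Big).$$
This equals $(g,\dot F)$ when
$$X=Q(\psi^*F)\big(g-\mathcal L_{T_0}\psi^*\dot F+\dot F\big),$$
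which defines a smooth tame family of right inverses. By the Nash–Moser theorem, $P$ has a continuous local right inverse through $(\mathrm{id},F_0)$.

Using affine charts on the spaces of lines, represent data near $\Phi(T_0)$ continuously by pairs $(F,\Lambda)$. The function $\Lambda F-F$ has mean zero. Apply the right inverse to $(\Lambda F-F,F)$ to obtain $\psi$, and put $T=T_0\circ\psi^{-1}$. Then $T$ is close to $T_0$ and $\mathcal L_TF=\Lambda F$. So $\Phi(T)$ is the given datum. ∎

These propositions prove the second assertion of Theorem A. They also show that $\Phi^{-1}(U)$ is open and dense in $\mathcal O$ whenever $U\subset\mathcal Z$ is open and dense.

To deduce (G), take $T_0$ in the open dense set where all resonances of modulus $\ge\delta$ are simple. Near $T_0$, every resonance of modulus $\ge\delta$ continues one of these. They form finitely many tuples of type $\mathbf n$, and the intersection of the corresponding sets $\Phi^{-1}(U)$ is open and dense near $T_0$. All its members satisfy the condition in (G), and it contains $T_0$ if $T_0$ satisfies that condition. This gives density and openness. ∎

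## 6. Creating resonances

**Proposition 6.1.** *Fix any type $\mathbf n$ and any $s$. Arbitrarily near any $T_0\in\mathrm{Exp}_D(M)$ there is a map $T$ with a simple tuple of type $\mathbf n$, and a point $x$ with $T^2x\ne Tx$, such that all states of the tuple other than the invariant density have zero $s$-jet on $T^{-1}x$.*

*Proof.* We construct nilpotent chains for $\mathcal L=\mathcal L_{T_0}$ and then close them into cycles. Put $r=n_1+n_2$. We may assume $r\ge1$.

*Choice of points.* Let $q$ be a fixed point of $T_0$. The *depth* of an iterated preimage $b$ of $q$ is the least $k$ with $T_0^kb=q$. For a large $m$, choose distinct points $z_1,\dots,z_r$ of depth $m-1\ge1$, and two distinct preimages $b_l,b'_l$ of each $z_l$.

Each of the points $b_l,b_l'$ has a backward orbit converging to $q$: go back to a point near $q$, then iterate $\eta_q$. Fix such orbits. Let $C$ be their union, with the starting points omitted, together with the forward orbits of the $z_l$. Then $C$ is compact and contains no point of depth $m$.

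Choose $x$ which is not an iterated preimage of $q$ and satisfies $T_0^2x\ne T_0x$. Choose open neighbourhoods $C'$ of $C$, $B_l$ of $b_l$ and $B'_l$ of $b_l'$, whose closures are pairwise disjoint and avoid $T_0^{-1}x$.

*Chains.* Let $\gamma_l$ be the divergence of a real vector field supported in a very small ball about $z_l$, with $\gamma_l(z_l)\neq0$. Let $\eta_l,\eta'_l$ be the inverse branches on this ball through $b_l,b_l'$. Put
$$g_l=\eta_{l*}\gamma_l-\eta'_{l*}\gamma_l .$$
Then $\mathcal Lg_l=0$, $g_l(b_l)\ne0$ and $\operatorname{supp}g_l\subset B_l\cup B_l'$.

Take $N\ge3$ large. Prolong each of $\eta_l,\eta_l'$ by $N-m$ steps along its chosen backward orbit. Then prolong both by the local inverse of $T_0^m$ sending $q$ to $b_l$. This gives inverse branches $\zeta_l,\zeta'_l$ of $T_0^{N+1}$, whose images shrink to $b_l$ as $N\to\infty$. Put $h_l=\zeta_{l*}\gamma_l-\zeta'_{l*}\gamma_l$. Inverse branches contract uniformly, so if the balls are small and $N$ is large, then:

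- $h_l=\operatorname{div}Y_l$ for a vector field $Y_l$ supported in $B_l\cap\{g_l\ne0\}$;
- $\mathcal L^kh_l$ is supported in $C'$ for $1\le k<N$;
- $\mathcal L^Nh_l=g_l$.

The functions $\mathcal Lh_l,\dots,\mathcal L^Nh_l$ are linearly independent, since $g_l\ne0=\mathcal Lg_l$.

*Cycles.* We use Moser's trick [M]. For small $\tau$, the flow $\phi_{l,\tau}$ of the time-dependent field $-Y_l/(g_l+\tau h_l)$ is supported in $B_l$. By the continuity equation, $(\phi_{l,\tau})_*g_l=g_l+\tau h_l$.

Choose distinct small $\tau_l>0$ and put $T=T_0\circ\phi_{1,\tau_1}\circ\dots\circ\phi_{r,\tau_r}$. By the support properties,
$$\mathcal L_T(\mathcal L^kh_l)=\mathcal L^{k+1}h_l\quad(1\le k<N),\qquad\mathcal L_T(\mathcal L^Nh_l)=\tau_l\,\mathcal Lh_l .$$
So every $N$-th root of $\tau_l$ is a resonance of $T$, with an eigenfunction vanishing near $T^{-1}x=T_0^{-1}x$. Select a real root for $n_1$ of the indices $l$, and a non-real root for the others. We still have $T^2x\ne Tx$, so $x$ is neither fixed nor exceptional.

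*Simplicity.* Take the selected real eigenfunctions and the real and imaginary parts of the selected non-real ones. Complete them to a frame for the selected resonances and their conjugates. Its matrix has the form
$$\begin{pmatrix}\Lambda_1&0\\ *&\Lambda_2\end{pmatrix},$$
where $\Lambda_1$ has distinct eigenvalues. Perturb $\Lambda_2$ so that the whole matrix has distinct eigenvalues. By Corollary 4.4, a nearby map realises the new matrix with the same $s$-jets on $T^{-1}x$. The selected resonances are now simple. Add the resonance $1$ if $n_0=1$. ∎

**Proof of Theorem C.** The maps with a simple tuple of type $(0,r,r)$ form an open set, which is dense by Proposition 6.1. Intersect these sets over all $r$. ∎

## 7. Proof of Theorem B

In the given open set, take $T$ and $x$ from Proposition 6.1, with $s=\max(2,n+1)$. Corollary 4.4 lets us prescribe arbitrary small jets on $T^{-1}x$ for the states other than the density, while keeping $\Lambda$ and the jet of the density fixed. These states can then be rescaled. Therefore:

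> After an arbitrarily small perturbation, the $s$-jets at $x$ of all columns of $A$, other than the density column, can be made equal to any prescribed jets.

Choose a small coordinate ball $V$ centred at $x$, and coordinate balls $V_i\supset\overline{y_i(V)}$, all with disjoint closures that do not cover $M$.

For any pair $(F,\Lambda)$ representing a point of $\mathcal Z$, put $G=\Lambda F|_V$. If the pair represents the datum of a map near $T$, with branches $y_i$, then
$$G=\sum_iy_i^*F\quad\text{on }V.\tag{7.1}$$
In $\mathcal Z$, however, $G$ and the restrictions $F|_{V_i}$ can be varied independently. When $\Lambda$ is invertible, we can add to $G$ any small compactly supported function without changing $\Lambda$ or the $F|_{V_i}$. The mean of $F$ is restored by a correction outside all these balls.

**Lemma 7.1.** *Let $\mathcal O$ be a neighbourhood of $T$, let $P$ be a finite-dimensional manifold, and let $P_0\subset P$ be compact. Let $\Theta:P\to\mathbb R^k$ be smooth and depend continuously on $(F,\Lambda)$ in the $C^1_{\rm loc}$ topology. Suppose that:*

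1. *whenever $(F,\Lambda)$ represents a point of $\Phi(\mathcal O)$, the map $\Theta$ has a zero in $P_0$ at which $\mathrm d\Theta$ is not onto;*
2. *any small constant can be added to $\Theta$ near $P_0$ by a correspondingly small change of $G$ as above.*

*Then $\Phi(\mathcal O)$ is nowhere dense.*

*Proof.* The pairs for which $\Theta$ has such a critical zero in $P_0$ form a closed set. By condition 2 and Sard's theorem, it has empty interior. It contains all representatives of $\Phi(\mathcal O)$. Since the projection from pairs to $\mathcal Z$ is continuous and open, $\Phi(\mathcal O)$ is nowhere dense. ∎

Once this lemma applies, (G) fails: take $U=\mathcal Z\setminus\overline{\Phi(\mathcal O)}$ and $\delta$ smaller than the moduli of the tuple on $\mathcal O$.

We now construct $\Theta$ in each case. Rescaling the states multiplies our maps $\Theta$ by an invertible matrix, so it is enough to check condition 1 for one representative.

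**Case (a): $n>dD$.** Choose $r$ with
$$dD\binom{r+1+d}{d}<n\binom{r+d}{d}.$$
Let $P$ be the manifold of $(r+1)$-jets at $x$ of $D$-tuples of local diffeomorphisms $\eta_i$ with values in $V_i$. Let $P_0$ be a compact neighbourhood of the jet of the branches of $T$. Put
$$\Theta=j^r_x\Big(\sum_i\eta_i^*F-G\Big).$$
The source has smaller dimension than the target, so every point is critical. Equation (7.1) supplies a zero for each map near $T$. Condition 2 follows by adding to $G$ a polynomial times a cut-off.

**Case (b): $n>dD+D-d$.** This says that $d+(n-1)\ge(d+1)D$. For $w=(w',1)\in\mathbb R^n$, consider
$$\Gamma:V\times\mathbb R^{n-1}\to\mathbb R^{(d+1)D},\qquad\Gamma(z,w')=j^1(Aw)(z).$$
Prescribe the $2$-jet of the last column of $A$ to be $(|z|^2,0,\dots,0)$. Then $\Gamma(x,0)=0$, and the $z$-derivatives of $\Gamma$ there span a $d$-dimensional space of $1$-jets with zero value.

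Prescribe the $1$-jets of the other $n-1$ columns so that, together with this space, they span $\mathbb R^{(d+1)D}$. This is possible even when the first column is the density column. That column has non-zero value, so it lies outside the $d$-dimensional space.

Now $\Gamma$ is a submersion at its zero $(x,0)$. So for every map near $T$ there are $z$ near $x$ and $w\ne0$ with $j^1(Aw)(z)=0$. This means that $w\cdot F$ and its differential vanish at every $y_i(z)$. By (7.1), $w\cdot G$ and its differential vanish at $z$.

On $P=V\times\prod_iV_i\times\mathbb R^D$, put
$$\Theta\big(z,(v_i),(t_i)\big)=\sum_it_iF(v_i)-G(z).$$
At $v_i=y_i(z)$ and $t_i=|\det\mathrm dy_i(z)|$ we have $\Theta=0$ and $w\cdot\mathrm d\Theta=0$. These points stay in a compact set $P_0$, which gives condition 1. Condition 2 follows by adding to $G$ a constant times a cut-off.

**Case (c): $d=1$ and $n=D$.** The matrix $A$ is now square. Prescribe its first $n-1$ columns to be independent at $x$. Keeping their jets fixed, the $(n+1)$-jet of $\det A$ is a surjective linear function of the jet of the last column, because some cofactor is non-zero at $x$. Prescribe it to be $z^{n+1}$.

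Corollary 4.4 then gives a smooth family of maps for which this jet is $\prod_{l=0}^n(z-l\varepsilon)$. As $\varepsilon\to0$,
$$\varepsilon^{-n-1}\det A_\varepsilon(\varepsilon t)\longrightarrow\prod_{l=0}^n(t-l)$$
locally uniformly in $t$. Replace $T$ by the member of this family with a small $\varepsilon>0$. There are then disjoint compact intervals $I_0,\dots,I_n\subset V$ such that $\det A$ has opposite signs at the two ends of each. Hence, for every nearby map, $\det A$ has a zero $z_l\in I_l$ for each $l$.

Orient the $V_i$ so that the branches are increasing. On the manifold $P$ of points $(z_l,v_{il})$, with $z_l\in V$, $v_{il}\in V_i$ and $0\le l\le n$, define $\Theta=(\Theta_1,\dots,\Theta_n)$ by
$$\Theta_l=\sum_i\int_{v_{i0}}^{v_{il}}F-\int_{z_0}^{z_l}G\ \in\mathbb R^n.$$
Let $P_0$ be given by $z_l\in I_l$ and $v_{il}$ in a fixed compact neighbourhood of $\overline{y_i(V)}$ in $V_i$.

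Take the $z_l$ to be the zeros of $\det A$ found above, and $v_{il}=y_i(z_l)$. Then $\Theta=0$ by (7.1). Any $n+1$ vectors of $\mathbb R^n$ are dependent, so there are $w_l\in\ker A(z_l)$, not all zero, with $\sum_{l=0}^nw_l=0$. In particular $(w_1,\dots,w_n)\ne0$. The partial derivatives of $\sum_{l\ge1}w_l\cdot\Theta_l$ are
$$w_l\cdot F(v_{il})\quad\text{and}\quad-w_l\cdot G(z_l)\qquad(0\le l\le n).$$
They all vanish, because $A(z_l)w_l=0$ and (7.1) holds. This is condition 1. Condition 2 follows by adding to $G$ bump functions supported in the $n$ gaps between the intervals $I_l$.

This completes the proof of Theorem B. ∎
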